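\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[sc]{mathpazo}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{\mathscr{D}}
\newcommand\Z{\mathbf{Z}}
\newcommand\pt{\mathrm{pt}}
\newcommand\pr{\operatorname{pr}}

\begin{document}

\title[Divided differences and rigidity in K-theory]{Divided
differences and the rigidity of operations in equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a compact connected Lie group $G$ with maximal torus $T$ and a
compact $G$-space $X$, Harada, Landweber and Sjamaar identified
$K_G^*(X)$ with the part of $K_T^*(X)$ killed by divided difference
operators.  We give a short proof of their theorem.  It needs neither
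the equivariant K\"unneth theorem nor the Pittie-Steinberg theorem,
and it makes no case distinction on the fundamental group of $G$.  The
main step is to show that a natural $K_G^*(X)$-linear operation on
$K_T^*(X)$ is determined by what it does when $X$ is a point.
\end{abstract}

\maketitle

\tableofcontents


\section*{Introduction}

A virtual character of a maximal torus $T$ of a compact connected Lie
group $G$ extends to $G$ precisely when it is Weyl invariant.  For
equivariant K-classes on a compact $G$-space $X$ this criterion fails.
The restriction map $j^*\colon K_G^*(X)\to K_T^*(X)$ is split
injective by a theorem of Atiyah \cite{atiyah}, but McLeod
\cite{mcleod} found Weyl invariant classes outside its image.  The
correct criterion is due to Harada, Landweber and Sjamaar
\cite[Proposition~4.5 and Theorem~4.6]{hls}: the ring $\D$ generated
by $R(T)$ and Demazure's divided difference operators acts on
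$K_T^*(X)$, and the image of $j^*$ consists of the classes killed by
the augmentation left ideal of $\D$.

The difficulty in this theorem is torsion.  Identities among
Demazure's operators on $R(T)$ are proved by computing with fractions,
and the denominators may be zero divisors in $K_T^*(X)$.  In
\cite{hls} this is overcome by the formula $K_T^*(X)\cong
R(T)\otimes_{R(G)}K_G^*(X)$ of Hodgkin, Snaith, McLeod, Rosenberg and
Schochet.  The invariants are then computed by a Morita equivalence,
which rests on the freeness theorem of Pittie and Steinberg and the
duality theorem of Kazhdan and Lusztig.  All of this requires
$\pi_1(G)$ to be torsion-free.  The remaining groups are handled by
passing to a cover, with the help of a lemma of Snaith and the
Kostant-Kumar basis of $\D$.  Leung's extension to KK-theory
\cite{leung} follows the same route.

The proof given here uses none of these results.  We show that
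\emph{an identity between natural $K_G^*(X)$-linear operations on
$K_T^*(X)$ holds for all $X$ if it holds for a point} (Theorem
\ref{theorem;rigid}).  To test such an identity we may replace $X$ by
$X\times G/T$.  The Bruhat cells then reduce the test to the space
$G/T$, where there is no torsion and a count of ranks settles the
matter.  The action of $\D$ (Proposition \ref{proposition;action}) and
the description of its invariants (Theorem \ref{theorem;main}) follow
in a few lines each, for every $G$ and $X$ and with integer
coefficients.  Besides Atiyah's pushforward map, which enters into the
statement, the topological input is the basic formalism of equivariant
K-theory and the Thom isomorphism for representations of a torus.  We
do not recover the K\"unneth formula or the duality theorem of
\cite[\S\,5]{hls}.

Several of the ingredients are old.  Passing to $X\times G/T$ is the
splitting principle, and the induction over cells is the standard one;
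see \cite{kostant-kumar} and \cite[\S\,5.5]{chriss-ginzburg}.  Theorem
\ref{theorem;rigid} is a relative of the fact that the convolution
algebra $K_G^0(G/T\times G/T)$ acts faithfully on $R(T)$, for which
compare \cite{kostant-kumar}, \cite[Chapter~7]{chriss-ginzburg} and
\cite{npsz}, although we shall have no need of convolution.  Our last
step observes that a class fixed by the simple Demazure operators is
fixed by a product of them which projects onto the $G$-equivariant
classes.  Arkhipov and Kanstrup \cite{ak} argue in this way for
derived categories of representations, where the required
factorization is a theorem of Cline, Parshall and Scott; see
\cite{ak-hecke} for their extension to sheaves on regular schemes.
What we contribute is Theorem \ref{theorem;rigid} and its use in place
of the K\"unneth formula.

The proof is complete at the end of Section \ref{section;push-pull}.
In Section \ref{section;algebraic} we check that it also yields the
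version of the theorem for algebraic K-theory,
\cite[Theorem~6.6]{hls}.


\section{Divided differences}\label{section;divided}

\subsection*{Notation}

Until Section \ref{section;algebraic}, $G$ is a compact connected Lie
group and $j\colon T\to G$ is the inclusion of a maximal torus.  We
write $W$ for the Weyl group, $n$ for its order, and
$\alpha_1,\dots,\alpha_r$ for a system of simple roots.  The
representation ring $R(T)$ is an integral domain with a $\Z$-basis of
elements $e^\lambda$, one for each character $\lambda$ of $T$.
Restriction $j^*$ identifies $R(G)$ with $R(T)^W$.

\subsection*{Demazure's operators}

To a root $\alpha$, with reflection $s_\alpha$, Demazure
\cite{demazure} attached the operator
$$
\delta_\alpha(u)=\frac{u-e^{-\alpha}s_\alpha(u)}{1-e^{-\alpha}}
$$
on $R(T)$.  It is $R(T)^W$-linear and fixes $1$.  Summing a geometric
series gives
\begin{equation}\label{equation;string}
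\delta_\alpha(e^\nu)=
\begin{cases}
e^\nu+e^{\nu-\alpha}+\dots+e^{s_\alpha(\nu)}
&\text{if $\langle\nu,\alpha^\vee\rangle\ge0$,}\\
0&\text{if $\langle\nu,\alpha^\vee\rangle=-1$,}\\
-(e^{\nu+\alpha}+e^{\nu+2\alpha}+\dots+e^{s_\alpha(\nu)-\alpha})
&\text{if $\langle\nu,\alpha^\vee\rangle\le-2$.}
\end{cases}
\end{equation}
Following \cite{hls}, let $\D$ be the ring of endomorphisms of $R(T)$
generated by all the $\delta_\alpha$ and all multiplications by
elements of $R(T)$, and let
$$I(\D)=\{\,\Delta\in\D\mid\Delta(1)=0\,\}$$
be its \emph{augmentation left ideal}.  For a left $\D$-module $A$,
the subgroup annihilated by $I(\D)$ is denoted by $A^{I(\D)}$.

We need just one fact about these operators.  It is a weak form of
Demazure's formula \cite[Proposition~3]{demazure}, by which the
product along a reduced word for the longest element of $W$ will do.
We include a direct proof.

\begin{lemma}\label{lemma;projection}
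Some product $\Pi$ of the operators
$\delta_{\alpha_1},\dots,\delta_{\alpha_r}$, with repetitions allowed,
maps $R(T)$ into $R(T)^W$.
\end{lemma}

\begin{proof}
We show that a power of $C=\delta_{\alpha_1}\cdots\delta_{\alpha_r}$
has this property.  The operator $C$ is $R(T)^W$-linear and fixes
$R(T)^W$ pointwise.  Being finitely generated as a ring and integral
over $R(T)^W$, the ring $R(T)$ is a finite $R(T)^W$-module.  So it is
enough to show that each $e^\lambda$ is sent into $R(T)^W$ by some
power of $C$.  We use induction on the length of $\lambda$ in a
$W$-invariant Euclidean norm.

Let $L$ be the span of the $e^\mu$ with $\mu$ shorter than $\lambda$.
Define $f_i\colon W\lambda\to W\lambda$ by $f_i(\mu)=\mu$ if
$\langle\mu,\alpha_i^\vee\rangle\ge0$ and $f_i(\mu)=s_{\alpha_i}(\mu)$
otherwise.  Points strictly between $\nu$ and $s_\alpha(\nu)$ are
shorter than $\nu$.  Thus \eqref{equation;string} shows that
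$\delta_{\alpha_i}$ preserves $L$ and that
$$
\delta_{\alpha_i}(e^\nu)\equiv\sum_{f_i(\mu)=\nu}e^\mu\pmod L
\qquad\text{for $\nu\in W\lambda$.}
$$
Hence $C^n(e^\lambda)\equiv\sum_{f^n(\mu)=\lambda}e^\mu$, where
$f=f_r\circ\dots\circ f_1$.  The map $f$ fixes the dominant element of
$W\lambda$ and raises every other element by a nonzero sum of simple
roots, so $f^n$ is constant.  The last sum is therefore either empty
or extended over all of $W\lambda$.  In both cases $C^n(e^\lambda)\in
R(T)^W+L$, and the induction hypothesis applies to $L$.
\end{proof}


\section{Natural operations}\label{section;operation}

\subsection*{Equivariant K-theory}

Compact spaces are assumed to be Hausdorff, and $K_G^*=K_G^0\oplus
K_G^1$ is the compactly supported theory of Segal \cite{segal}.  Put
$F=G/T$.  For a compact $G$-space $X$ we use $j^*$ to make $K_T^*(X)$
a left $K_G^*(X)$-module.  Apart from the exact sequence of a pair, we
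require the following standard facts.  The first two are in
\cite[\S\S\,2--3]{segal} and the third is the Bruhat decomposition.

\begin{enumerate}
\item[(A)]
For a compact $G$-space $X$, restriction to $X\times\{eT\}$ is a
natural ring isomorphism $K_G^*(X\times F)\cong K_T^*(X)$.  It turns
pullback along $\pr\colon X\times F\to X$ into $j^*$.  In particular
$K_G^*(F)\cong R(T)$.
\item[(B)]
For a complex $T$-module $V$ and a compact $T$-space $X$, the
$K_T^*(X)$-module $K_T^*(X\times V)$ is freely generated by the
pullback of the Thom class in $K_T^0(V)$.  In particular $K_T^1(V)=0$.
\item[(C)]
There are closed $T$-stable subsets $\emptyset=F_0\subset
F_1\subset\dots\subset F_n=F$ such that each $F_i\setminus F_{i-1}$ is
$T$-homeomorphic to a complex $T$-module $V_i$.
\end{enumerate}

\subsection*{The flag variety}

The next two lemmas provide generators and independent elements,
respectively.

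\begin{lemma}\label{lemma;generate}
For every compact $G$-space $X$, the $K_G^*(X\times F)$-module
$K_T^*(X\times F)$ is generated by $n$ classes pulled back from
$K_T^0(F)$.
\end{lemma}

\begin{proof}
We first work over the ring $K_T^*(X)$, and show by induction that
$K_T^*(X\times F_i)$ is generated by $i$ classes pulled back from
$K_T^0(F_i)$.  Consider the exact sequence of $K_T^*(X)$-modules
$$
K_T^*(X\times V_i)\longrightarrow K_T^*(X\times F_i)\longrightarrow
K_T^*(X\times F_{i-1}).
$$
By (B) the left-hand term has a single generator, and its image in the
middle comes from $K_T^0(F_i)$.  The $i-1$ generators of the
right-hand term lift to classes coming from $K_T^0(F_i)$, because
$K_T^1(V_i)=0$ makes $K_T^0(F_i)\to K_T^0(F_{i-1})$ surjective.  These
$i$ classes generate the middle term.

By (A), the case $i=n$ says the following.  The ring $K_G^*(X\times
F\times F)$ is generated by $n$ classes from $K_G^0(F\times F)$ as a
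module over $K_G^*(X\times F)$, acting by pullback along
$(x,y,z)\mapsto(x,z)$.  Interchanging $y$ and $z$ gives the same
statement for pullback along $(x,y,z)\mapsto(x,y)$.  By (A) again,
that statement is the lemma.
\end{proof}

\begin{lemma}\label{lemma;independent}
The image of the pullback map $p^*\colon R(T)\to K_T^*(F)$ contains
$n$ elements which are linearly independent over $K_G^*(F)\cong R(T)$.
\end{lemma}

\begin{proof}
Let $u=e^\lambda$, where $\lambda$ has trivial stabilizer in $W$; the
sum of the positive roots is such a character.  Suppose that
$\sum_{i=0}^{n-1}j^*(b_i)\,p^*(u^i)=0$ with $b_i\in K_G^*(F)\cong
R(T)$.  At the $T$-fixed point $wT$ the class $j^*(b_i)$ restricts to
$w(b_i)$ and $p^*(u)$ restricts to $u$.  Hence $\sum_iw(b_i)u^i=0$ for
all $w\in W$.  So the polynomial $\sum_ib_it^i$, of degree less than
$n$, has the $n$ distinct roots $w^{-1}(u)$ in the domain $R(T)$, and
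all $b_i$ vanish.
\end{proof}

\subsection*{Rigidity}

An \emph{operation} $P$ assigns to each compact $G$-space $X$ a
$K_G^*(X)$-linear endomorphism $P_X$ of $K_T^*(X)$, in such a way that
$P_Xf^*=f^*P_Y$ for every $G$-map $f\colon X\to Y$.  Sums, differences
and composites of operations are operations.

\begin{theorem}\label{theorem;rigid}
Two operations which agree on $K_T^*(\pt)=R(T)$ are equal.
\end{theorem}

\begin{proof}
Let $P$ be their difference, so that $P_\pt=0$.  Consider first the
space $F$.  As a module over the domain $K_G^*(F)$, the group
$K_T^*(F)$ has $n$ generators (Lemma \ref{lemma;generate} with
$X=\pt$) and has rank at least $n$ (Lemma \ref{lemma;independent}).
It is therefore free of rank $n$.  By naturality the linear map $P_F$
kills $p^*R(T)$, which spans a submodule of full rank.  Hence $P_F=0$.

Now let $X$ be arbitrary.  By naturality $P_{X\times F}$ kills the
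generators of Lemma \ref{lemma;generate}, so by linearity $P_{X\times
F}=0$.  Consequently $\pr^*P_X=P_{X\times F}\pr^*=0$.  But
$\pr^*\colon K_T^*(X)\to K_T^*(X\times F)$ is injective, since $\pr$
has the $T$-equivariant section $x\mapsto(x,eT)$.  Hence $P_X=0$.
\end{proof}


\section{Push-pull operators}\label{section;push-pull}

Throughout this section $X$ is a compact $G$-space.

\subsection*{The action of $\D$}

The positive roots determine an invariant complex structure on $F$.
From its Dolbeault operator Atiyah \cite[\S\,4]{atiyah} constructed a
map
$$j_*\colon K_T^*(X)\longrightarrow K_G^*(X),$$
which is natural in $X$, is $K_G^*(X)$-linear, and sends $1$ to $1$.
Thus $j_*j^*$ is the identity and $j^*j_*$ is an operation.

For a root $\alpha$ let $G_\alpha$ be the centralizer of $\ker\alpha$.
This is a connected group with maximal torus $j_\alpha\colon T\to
G_\alpha$ and roots $\pm\alpha$.  Taking $\alpha$ as its positive
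root, we put, as in \cite{hls},
$$\delta_{\alpha,X}=j_\alpha^*j_{\alpha,*}.$$
This too is an operation, because $G$-maps are $G_\alpha$-maps and
$j^*$ factors through $j_\alpha^*$.  On $R(T)$ it equals
$\delta_\alpha$: formula \eqref{equation;string} is the familiar
expression for the equivariant Euler characteristic of a homogeneous
line bundle on the projective line $G_\alpha/T$.  Finally,
multiplication by an element of $R(T)$ is an operation.

\begin{proposition}\label{proposition;action}
There is a unique $\D$-module structure on $K_T^*(X)$ which extends
the $R(T)$-module structure and in which each $\delta_\alpha$ acts as
$\delta_{\alpha,X}$.  Every element of $\D$ acts by an operation.
\end{proposition}

\begin{proof}
Write $\Delta\in\D$ as a noncommutative polynomial in the
$\delta_\alpha$ and elements of $R(T)$.  Substituting the
corresponding operations, we obtain an operation whose value at a
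point is $\Delta$.  By Theorem \ref{theorem;rigid} it does not depend
on the polynomial chosen.  This assignment respects sums and products,
and so defines the action.  It is unique because it is prescribed on
generators.
\end{proof}

\subsection*{Hecke invariants}

We can now prove the theorem of Harada, Landweber and Sjamaar.

\begin{theorem}\label{theorem;main}
Restriction gives an isomorphism $j^*\colon K_G^*(X)\to
K_T^*(X)^{I(\D)}$.  More precisely, $j^*$ is injective, and the
following conditions on $a\in K_T^*(X)$ are equivalent.
\begin{enumerate}
\item\label{item;image}
$a=j^*(b)$ for some $b\in K_G^*(X)$.
\item\label{item;ideal}
$\Delta(a)=0$ for all $\Delta\in I(\D)$.
\item\label{item;simple}
$\delta_\alpha(a)=a$ for all simple roots $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $j^*$ is injective because $j_*j^*$ is the identity.  If
$\Delta\in I(\D)$, then by naturality $\Delta$ kills $1\in K_T^*(X)$,
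and by linearity it kills every $j^*(b)$.  So \eqref{item;image}
implies \eqref{item;ideal}.  Since $\delta_\alpha-1\in I(\D)$,
\eqref{item;ideal} implies \eqref{item;simple}.

Let $\Pi$ be the product of Lemma \ref{lemma;projection}.  It maps
$R(T)$ into $j^*R(G)$, on which $j^*j_*$ is the identity.  Thus the
operations $\Pi$ and $j^*j_*\Pi$ agree at a point, and by Theorem
\ref{theorem;rigid} they agree on $K_T^*(X)$.  If $a$ satisfies
\eqref{item;simple}, then $\Pi(a)=a$, and hence $a=j^*j_*(a)$.  This
gives \eqref{item;image}.
\end{proof}

\begin{remark}
Theorem \ref{theorem;rigid} carries any other identity between these
operators from $R(T)$ to $K_T^*(X)$.  For instance, Demazure's formula
says that the product $\partial_{w_0}$ of the $\delta_\alpha$ along a
reduced word for the longest element of $W$ equals $j^*j_*$ on $R(T)$.
The same is then true on $K_T^*(X)$, which gives the lift of the Weyl
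character formula in \cite[Theorem~4.7]{hls}.
\end{remark}


\section{Algebraic equivariant K-theory}\label{section;algebraic}

Now let $G$ be a split reductive group over a field, $T$ a split
maximal torus, $B\supset T$ the Borel subgroup of the negative roots,
and $F=G/B$.  For a quasi-projective $G$-scheme $X$ let $K^G_*(X)$ be
the K-theory of equivariant coherent sheaves.  We use the basic
properties of this theory (see \cite{thomason,merkurjev}): the
localization sequence, homotopy invariance, flat base change, the
projection formula, the analogue $K^G_*(X\times F)\cong K^T_*(X)$ of
(A), and the fact that on a smooth scheme $K_0$ may be computed with
vector bundles.  Again $R(G)\cong R(T)^W$, and (C) holds with closed
reduced subschemes $F_i$.

Let $j_*$ be pushforward along $\pr\colon X\times F\to X$.  Since
$\mathscr{O}_F$ has Euler characteristic $1$, we have $\pr_*\pr^*=1$
in both $G$- and $T$-equivariant K-theory, and in particular
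$j_*j^*=1$.  Define $\delta_{\alpha,X}=j_\alpha^*j_{\alpha,*}$ by
means of the Levi subgroup $G_\alpha$ with roots $\pm\alpha$.  As
before it acts on $K^T_0(\pt)=R(T)$ as $\delta_\alpha$.

\begin{theorem}
The $\delta_{\alpha,X}$ and $R(T)$ generate an action of $\D$ on
$K^T_*(X)$, and $j^*$ maps $K^G_*(X)$ isomorphically onto
$K^T_*(X)^{I(\D)}$.
\end{theorem}

\begin{proof}
As $K^G_*(X)$ need not be a ring, we restate linearity.  An operation
is now a family of degree-preserving endomorphisms $P_X$ of
$K^T_*(X)$ such that, for every flat $G$-morphism $f\colon X\to Y$, we
have $P_Xf^*=f^*P_Y$ and, if $Y$ is smooth,
\begin{equation}\label{equation;linear}
P_X\bigl(f^*(\xi)\cdot j^*(b)\bigr)=f^*(P_Y\xi)\cdot j^*(b)
\qquad\text{for $\xi\in K^T_0(Y)$, $b\in K^G_*(X)$.}
\end{equation}
Operations are closed under sums, differences and composites, and they
include multiplication by elements of $R(T)$.  Base change and the
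projection formula show that $j^*j_*$ and the $\delta_{\alpha,X}$ are
operations.

Let $q\colon X\times F\to F$ be the projection.  For $a\in K^T_*(X)$,
the class $q^*[\mathscr{O}_{F_i}]\cdot\pr^*(a)$ is the pushforward of
the pullback of $a$ to $X\times F_i$.  By homotopy invariance these
pullbacks restrict onto $K^T_*(X\times V_i)$.  The localization
sequence and induction on $i$ therefore give $K^T_*(X\times
F)=\sum_iq^*[\mathscr{O}_{F_i}]\cdot\pr^*K^T_*(X)$.  Interchanging the
two copies of $F$ as in Lemma \ref{lemma;generate}, we find
$\xi_1,\dots,\xi_n\in K^T_0(F)$ with
\begin{equation}\label{equation;generate}
K^T_*(X\times F)=\sum_{i=1}^nq^*(\xi_i)\cdot j^*K^G_*(X\times F).
\end{equation}
In particular $K^T_0(F)$ has $n$ generators over $K^G_0(F)\cong R(T)$.
The proof of Lemma \ref{lemma;independent} applies to this module
without change.

Let $P$ be an operation which vanishes on $R(T)$.  It is linear on
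$K^T_0(F)$ by \eqref{equation;linear} with $f$ the identity, so it
vanishes there by the count of ranks in Theorem \ref{theorem;rigid}.
It then vanishes on $K^T_*(X\times F)$ by \eqref{equation;linear} and
\eqref{equation;generate}, and on $K^T_*(X)$ because $\pr^*$ is
injective.  This is the analogue of Theorem \ref{theorem;rigid}.  The
proofs of Proposition \ref{proposition;action} and Theorem
\ref{theorem;main} now apply, the identity
$\Delta(j^*b)=\Delta(1)\cdot j^*(b)$ being the case $Y=\pt$, $\xi=1$
of \eqref{equation;linear}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ak}
S.~Arkhipov and T.~Kanstrup, \emph{Demazure descent and
representations of reductive groups}, arXiv:1303.3780.

\bibitem{ak-hecke}
S.~Arkhipov and T.~Kanstrup, \emph{Quasi-coherent Hecke category and
Demazure descent}, arXiv:1405.5160.

\bibitem{atiyah}
M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic
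operators}, Quart. J. Math. Oxford Ser. (2) \textbf{19} (1968),
113--140.

\bibitem{chriss-ginzburg}
N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex
geometry}, Birkh\"auser, Boston, 1997.

\bibitem{demazure}
M.~Demazure, \emph{Une nouvelle formule des caract\`eres}, Bull. Sci.
Math. (2) \textbf{98} (1974), 163--172.

\bibitem{hls}
M.~Harada, G.~D. Landweber, and R.~Sjamaar, \emph{Divided differences
and the Weyl character formula in equivariant K-theory}, Math. Res.
Lett. \textbf{17} (2010), no.~3, 507--527, arXiv:0906.1629.

\bibitem{kostant-kumar}
B.~Kostant and S.~Kumar, \emph{$T$-equivariant K-theory of generalized
flag varieties}, J. Differential Geom. \textbf{32} (1990), 549--603.

\bibitem{leung}
H.-H. Leung, \emph{Divided difference operators in equivariant
KK-theory}, arXiv:1310.6723.

\bibitem{mcleod}
J.~McLeod, \emph{The Kunneth formula in equivariant K-theory},
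Algebraic topology, Waterloo 1978, Lecture Notes in Math., vol. 741,
Springer, Berlin, 1979, pp.~316--333.

\bibitem{merkurjev}
A.~S. Merkurjev, \emph{Equivariant K-theory}, Handbook of K-theory,
Springer, Berlin, 2005, pp.~925--954.

\bibitem{npsz}
A.~Neshitov, V.~Petrov, N.~Semenov, and K.~Zainoulline, \emph{Motivic
decompositions of twisted flag varieties and representations of
Hecke-type algebras}, arXiv:1505.07083.

\bibitem{segal}
G.~Segal, \emph{Equivariant K-theory}, Inst. Hautes \'Etudes Sci.
Publ. Math. \textbf{34} (1968), 129--151.

\bibitem{thomason}
R.~W. Thomason, \emph{Algebraic K-theory of group scheme actions},
Algebraic topology and algebraic K-theory, Ann. of Math. Stud., vol.
113, Princeton Univ. Press, Princeton, 1987, pp.~539--563.

\end{thebibliography}

\end{document}
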